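\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
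\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Finite Dimensionality of Representations]{Finite Dimensionality of non-Skewselfadjoint Representations of Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a representation of a finite dimensional real Lie algebra $\fg$ by bounded operators on a Hilbert space $\cH$. Suppose that for one element $Z \in \fg$ the operator $\rho(Z)$ is completely non-skewselfadjoint and has a real part of finite rank. We prove that $\rho([\fg,\fg])$ generates a finite dimensional algebra, and that $\dim \cH < \infty$ if $Z \in [\fg,\fg]$. For every other $Z$ there is an infinite dimensional example. This extends a theorem of Shamovich and Vinnikov from the $ax+b$ algebra to all finite dimensional Lie algebras, with no hypothesis on the remaining operators. We deduce that, for solvable $\fg$, every operator vessel with a finite dimensional input/output space is commutative modulo a finite dimensional invariant subspace. For the $ax+b$ and Heisenberg algebras we find sharp bounds on $\dim \cH$.
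\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\addtocontents{toc}{\protect\setcounter{tocdepth}{-1}}
\subsection*{Motivation}

Operators whose real part has finite rank are the basic objects of Liv\v{s}ic's theory of colligations and characteristic functions \cite{Br}. They are plentiful in infinite dimensions. For example, the Volterra operator
\[
(Vf)(x) = \int_0^x f(y)\,dy, \qquad f \in L^2(0,1),
\]
has a real part of rank one and is completely non-skewselfadjoint, that is, it is skewselfadjoint on no non-zero reducing subspace. Commuting families of such operators are described by the theory of vessels \cite{LKMV}. Models for families spanning particular non-commutative Lie algebras were studied by Zolotarev \cite{Zo} and by Kuznetsova \cite{Ku}, whose triangular model for the Heisenberg algebra has an unbounded generator.

Shamovich and Vinnikov \cite{SV} developed a theory of vessels for bounded representations of an arbitrary finite dimensional Lie algebra. Their main application \cite[Thm.\ 3.2.7]{SV} shows that non-commutativity can rule out infinite dimensional examples. Let $[A_1,A_2] = A_2$, let $A_2$ be completely non-skewselfadjoint with a real part of finite rank, and suppose that
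\begin{equation} \label{eq:range}
(A_1 + A_1^*)\cH \subset (A_2 + A_2^*)\cH.
\end{equation}
Then $\dim \cH < \infty$. The proof uses the monodromy of two singular differential equations attached to the $ax+b$ group. One is led to ask for which Lie algebras, and for which of their elements, such a statement holds, and whether a condition like \eqref{eq:range} is needed.

Part of the answer follows from known facts about Lie algebras of bounded operators \cite{BS}. The relation $[A_1,A_2] = A_2$ makes $A_2$ nilpotent, and by Lemma \ref{lem:classes} below this already gives $\dim \cH < \infty$ without \eqref{eq:range}. Taylor \cite{Ta} showed that a semisimple Lie algebra of bounded operators generates a finite dimensional algebra. Both facts come from non-zero eigenvalues of the adjoint representation, and a nilpotent Lie algebra has none. In the nilpotent case the theorems of Kleinecke--Shirokov \cite{Kl,Sh} and of Turovskii \cite[\S 24]{BS} say that the derived algebra consists of quasinilpotent operators. These need not be nilpotent: Aristov \cite{Ar} gave examples for every non-abelian nilpotent Lie algebra. The difficulty is therefore to exclude operators of Volterra type.

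In this paper we exclude them, and obtain a complete answer.

{\em Let $\fg$ be a finite dimensional real Lie algebra and let $Z \in [\fg,\fg]$. If $\rho$ is a representation of $\fg$ by bounded operators on $\cH$, and $\rho(Z)$ is completely non-skewselfadjoint with a real part of finite rank, then $\dim \cH < \infty$. The statement is false for every $Z \notin [\fg,\fg]$, but for any $Z \in \fg$ the same hypothesis on $\rho(Z)$ implies that $\rho([\fg,\fg])$ generates a finite dimensional algebra.}

Nothing is assumed about the real parts of the other operators $\rho(X)$.

\subsection*{Structure of the Paper}

Section \ref{sec:lie} contains the definitions and an algebraic reduction, Proposition \ref{prop:reduction}, to the direct sum of a semisimple and a nilpotent Lie algebra.

Section \ref{sec:res} is the analytic part. Let $T+T^*$ have rank $n$. Lemma \ref{lem:compression} shows that the operators commuting with $T$ behave like $n \times n$ matrices, up to an error controlled by the resolvent of a skewselfadjoint operator. We use it to produce nilpotent elements in a nilpotent Lie algebra containing $T$. Proposition \ref{prop:central} does this when $T$ is central, and Proposition \ref{prop:noncentral} when it is not. Several devices here are borrowed. The proof of the first proposition adapts the resolvent criterion of Naboko \cite{Na} and van Casteren \cite{vC} and the averaging argument of Sz.-Nagy \cite{SzN}. The proof of the second uses Shirokov's conjugation by $e^{sX}$, and B\'ezout identities with bounds in the manner of Waelbroeck \cite{Wa}.

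The statement displayed above is proved in Section \ref{sec:finite}, as Theorem \ref{thm:main} and Corollary \ref{cor:anyZ}. For nilpotent $\fg$ we also bound $\dim \cH$ in terms of $n$ and $\dim \fg$ alone. We make no claim that this general bound is sharp. Theorem \ref{thm:degenerate} treats vessels with no invertibility assumption on $\sigma$.

In Section \ref{sec:examples} we find the sharp bounds for the $ax+b$ and Heisenberg algebras. We also show that neither the finite rank of the real part nor the finite dimension of $\fg$ can be dropped.

\addtocontents{toc}{\protect\setcounter{tocdepth}{10}}

\section{Lie Algebras of Bounded Operators} \label{sec:lie}

\subsection{Definitions and Basic Results}

Hilbert spaces are complex, all operators are bounded, and $\cL(\cH)$ is the algebra of operators on $\cH$. Throughout, $n$ is a positive integer and $\fg$ is a finite dimensional real Lie algebra. An operator is \emph{algebraic} if it is annihilated by a non-zero polynomial.

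\begin{dfn}
An operator $T \in \cL(\cH)$ is of class $\cR_n$ if $\rank(T+T^*) \le n$. It is of class $\cM_n$ if there is a subspace $\cG \subset \cH$ such that
\[
\dim \cG \le n, \qquad (T+T^*)\cH \subset \cG, \qquad \bigvee_{k \ge 0} T^k \cG = \cH.
\]
\end{dfn}

A \emph{chain} for a set of operators is a finite sequence $0 = \cH_0 \subset \dots \subset \cH_l = \cH$ of closed invariant subspaces. Its \emph{factors} are the spaces $\cH_j \ominus \cH_{j-1}$. Compression to a factor is a homomorphism on the algebra of operators leaving the chain invariant, and we call the compression the \emph{induced} operator. If the polynomial $p_j$ annihilates the operator induced by $T$ on the $j$-th factor for each $j$, then $p_1 \cdots p_l$ annihilates $T$.

The following lemma is standard in the theory of colligations.

\begin{lem} \label{lem:classes}
Let $T$ be of class $\cR_n$ and put $\cH_T = \bigvee_{k \ge 0} T^k (T+T^*)\cH$.
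\begin{enumerate}
\item[(a)] The space $\cH_T$ reduces $T$, and $T$ is skewselfadjoint on $\cH_T^\perp$. In particular, if $T$ is completely non-skewselfadjoint, then $\cH_T = \cH$ and $T$ is of class $\cM_n$.
\item[(b)] If $T$ is annihilated by a polynomial of degree $N$, then $\dim \cH_T \le nN$.
\item[(c)] The operators induced by $T$ on the factors of a chain are of class $\cR_n$. If $T$ is of class $\cM_n$, so are they.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\cH_T$ is invariant under $T$ and $T+T^*$, and $T+T^*$ vanishes on $\cH_T^\perp$. This gives (a), and (b) is clear.

For (c), the real part of a compression is the compression of the real part. It remains to check that cyclicity of $\cG$ passes to an invariant subspace $\cK$ and to $\cK^\perp$. Let $P$ be the orthogonal projection onto $\cK$ and $Q = I-P$. Since $QT = QTQ$, the space $Q\cG$ is cyclic for the compression to $\cK^\perp$. Since $PT = TP + P(T+T^*)Q$, induction gives $PT^k\cG \subset \sum_{j \le k} T^j P\cG$. Hence $P\cG$ is cyclic for $T|_{\cK}$.
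\end{proof}

\begin{dfn}[{\cite[Def.\ 1.1.1]{SV}}] \label{dfn:vessel}
A \emph{$\fg$-vessel} $(\cH,\cE,\rho,\Phi,\sigma,\gamma,\gamma_*)$ consists of a representation $\rho \colon \fg \to \cL(\cH)$, an operator $\Phi$ from $\cH$ to a Hilbert space $\cE$, and linear maps $\sigma \colon \fg \to \cL(\cE)$ and $\gamma,\gamma_* \colon \wedge^2 \fg \to \cL(\cE)$. The operators $\sigma(X)$ are selfadjoint, and for all $X,Y \in \fg$, with $\gamma$ and $\gamma_*$ evaluated at $X \wedge Y$,
\begin{gather}
\rho(X) + \rho(X)^* = \Phi^*\sigma(X)\Phi, \label{eq:coll} \\
\sigma(X)\Phi\rho(Y)^* - \sigma(Y)\Phi\rho(X)^* = \gamma\Phi, \label{eq:input} \\
\sigma(X)\Phi\rho(Y) - \sigma(Y)\Phi\rho(X) = \gamma_*\Phi, \notag \\
\sigma(X)\Phi\Phi^*\sigma(Y) - \sigma(Y)\Phi\Phi^*\sigma(X) = \gamma + \gamma_*, \notag \\
\gamma_* + \gamma_*^* = -(\gamma + \gamma^*) = \sigma([X,Y]). \notag
\end{gather}
The vessel is \emph{minimal} if no proper closed $\rho$-invariant subspace contains $\Phi^*\cE$.
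\end{dfn}

\subsection{Nilpotent Elements}

We shall use the following known results.
\begin{enumerate}
\item[(K)] If $[X,Y]$ commutes with $X$, then $[X,Y]$ is quasinilpotent (Kleinecke \cite{Kl}, Shirokov \cite{Sh}).
\item[(N)] If $\fn \subset \cL(\cH)$ is a finite dimensional nilpotent complex Lie algebra, then every element of $[\fn,\fn]$ is quasinilpotent (a case of Turovskii's theorem, \cite[\S 24, Thm.\ 1]{BS}).
\item[(S)] A finite dimensional semisimple complex Lie algebra $\fs \subset \cL(\cH)$ generates a finite dimensional associative algebra (Taylor \cite{Ta}, see also \cite{BS}).
\item[(E)] If $[X,E] = \lambda E$ with $\lambda \neq 0$, then $E$ is nilpotent. Indeed, $[X,E^j] = j\lambda E^j$, so $j|\lambda|\,\|E^j\| \le 2\|X\|\,\|E^j\|$ for all $j$.
\end{enumerate}

\begin{lem} \label{lem:centre}
If a nilpotent Lie algebra $\fn \subset \cL(\cH)$ contains a non-zero operator whose $N$-th power vanishes, then so does its centre.
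\end{lem}
\begin{proof}
Choose such an operator $E$ in the deepest possible term of the lower central series. Suppose that $[X,E] \neq 0$ for some $X \in \fn$. Then $e^{sX}Ee^{-sX}$ is a polynomial in $s$ of degree $k \ge 1$ whose $N$-th power vanishes identically. Its leading coefficient $\ad_X^k E/k!$ therefore has zero $N$-th power, and it lies deeper than $E$. This is a contradiction.
\end{proof}

\begin{prop} \label{prop:reduction}
Let $\fl \subset \cL(\cH)$ be a finite dimensional complex Lie algebra. There is a chain for $\fl$ such that the Lie algebra induced on each factor is the direct sum of a semisimple ideal and a nilpotent ideal.
\end{prop}
\begin{proof}
We use induction on $\dim \fl$. Let $\fr$ be the solvable radical of $\fl$ and $\fn$ its largest nilpotent ideal.

Suppose first that $\fn$ contains a non-zero nilpotent operator. Let $\fa$ be the set of nilpotent operators in the centre of $\fn$. It is a subspace, since its elements commute, and it is non-zero by Lemma \ref{lem:centre}. It is invariant under conjugation by $e^{sX}$ for $X \in \fl$, so it is an ideal of $\fl$. All sufficiently long products of elements of $\fa$ vanish. Hence the spaces
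\[
\cH_j = \{ h \in \cH \colon E_1 \cdots E_j h = 0 \text{ for all } E_1,\dots,E_j \in \fa \}
\]
form a chain for $\fl$. The ideal $\fa$ induces zero on each factor, so the induction hypothesis applies to each of them.

Suppose now that $\fn$ contains no non-zero nilpotent operator. By (E), $\ad_X$ is nilpotent on $\fn$ for every $X \in \fl$. Since $[\fl,\fr] \subset \fn$, it is nilpotent on $\fr$. By Engel's theorem $\fr$ is nilpotent. For the same reason a Levi subalgebra $\fs$ acts on $\fr$ through a Lie algebra that is both nilpotent and semisimple, hence zero. Thus $\fl = \fs \oplus \fr$ is the required decomposition.
\end{proof}

\section{Resolvent Analysis} \label{sec:res}

In this section $T$ is of class $\cR_n$. We write $T = S+F$, where $S = (T-T^*)/2$ and $F = (T+T^*)/2$, and we put
\[
R(z) = (T-z)^{-1}, \qquad R_0(z) = (S-z)^{-1}, \qquad \Omega = \CC \setminus (i\RR \cup \spec T).
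\]
The spectral theorem gives
\begin{equation} \label{eq:R0}
\|R_0(z)\| \le \frac{1}{|\re z|}, \qquad \int_{\RR} \|R_0(x+iy)h\|^2\,dy = \frac{\pi}{|x|}\|h\|^2 \quad (x \neq 0).
\end{equation}
The points of $\spec T \setminus i\RR$ are the zeros of the holomorphic function $\det(I + FR_0(z))$, which tends to $1$ as $|\re z| \to \infty$. They are therefore isolated.

\subsection{Compression of the Commutant}

For a polynomial $f$ in non-commuting variables, let $|f|$ be the sum of the moduli of its coefficients.

\begin{lem} \label{lem:compression}
Let $B_1,\dots,B_l$ commute with $T$, and let $z \in \Omega$. Let $P$ be the orthogonal projection onto the range of $R(z)F$, so that $\rank P \le n$, and let $\hat B_i$ be the compression of $B_i$ to $P\cH$. If $f$ has degree at most $d$ and $f(\hat B_1,\dots,\hat B_l) = 0$, then for all $h \in \cH$
\[
\|f(B_1,\dots,B_l)R(z)h\| \le C\,|f| \sum_v \|R_0(z)vh\|.
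\]
Here $v$ runs over the words of length at most $d$ in $B_1,\dots,B_l$, and $C = \max(1,\|B_1\|,\dots,\|B_l\|)^d$.
\end{lem}
\begin{proof}
We omit the argument $z$ and put $Q = I-P$. The identity $R = R_0 - RFR_0$ gives $QR = QR_0$. For a word $u$ in the $B_i$, let $\hat u$ be the same word in the $\hat B_i$, and set $\Delta(u) = uR - \hat u PR$. For the empty word, $\Delta(1) = QR_0$. Since $B_i$ commutes with $R$,
\[
\Delta(uB_i) = \Delta(u)B_i + \hat u PB_iR - \hat u PB_iPR = \Delta(u)B_i + \hat u PB_iQR_0.
\]
By induction, if $u$ has length at most $d$, then $\Delta(u) = \sum_v D_vR_0v$, where $v$ runs over the terminal segments of $u$ and $\|D_v\| \le C$. If $f = \sum c_uu$, the hypothesis gives $f(B_1,\dots,B_l)R = \sum c_u\Delta(u)$, and the estimate follows.
\end{proof}

The next statement is an approximate Cayley--Hamilton theorem. Unlike Liv\v{s}ic's generalized Cayley--Hamilton theorem \cite{LKMV}, it requires nothing of the real part of $W$.

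\begin{cor} \label{cor:CH}
Let $W$ commute with $T$. For each $z \in \Omega$ there is a monic polynomial $p_z$ of degree at most $n$, with all roots of modulus at most $\|W\|$, such that
\[
\|p_z(W)R(z)\| \le \frac{C}{|\re z|},
\]
where $C$ depends only on $n$ and $\|W\|$.
\end{cor}
\begin{proof}
Take for $p_z$ the characteristic polynomial of $\hat W$, or $p_z = 1$ if $P = 0$. Then $|p_z| \le (1+\|W\|)^n$, and Lemma \ref{lem:compression} and \eqref{eq:R0} apply.
\end{proof}

\subsection{The Central Case}

\begin{prop} \label{prop:central}
Let $X$ and $Y$ commute with $T$, and let $W = [X,Y]$ commute with $X$ and $Y$. Put $\nu = n(n+1)/2$.
\begin{enumerate}
\item[(a)] If $T$ is quasinilpotent, then $W^\nu T^2 = 0$.
\item[(b)] If $T$ is of class $\cM_n$, then $W^{3\nu} = 0$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the non-commutative Wronskian
\[
f(a,b) = \sum_{\tau} \sgn(\tau)\; b^{\tau(0)}\, \ad_a\bigl(b^{\tau(1)}\bigr) \cdots \ad_a^n\bigl(b^{\tau(n)}\bigr),
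\]
where $\tau$ runs over the permutations of $\{0,\dots,n\}$. It is the value of an alternating multilinear map at $1,b,\dots,b^n$. By the Cayley--Hamilton theorem it vanishes on matrices of size at most $n$. On the other hand, $\ad_X^j(Y^k) = 0$ for $j > k$, and $\ad_X^j(Y^j) = j!\,W^j$. Only the identity permutation contributes to $f(X,Y)$, and so
\begin{equation} \label{eq:wronskian}
f(X,Y) = 1!\,2! \cdots n!\; K, \qquad \text{where } K = W^\nu.
\end{equation}
Lemma \ref{lem:compression} now gives
\begin{equation} \label{eq:KR}
\|KR(z)h\| \le C\sum_v \|R_0(z)vh\| \qquad (z \in \Omega,\ h \in \cH),
\end{equation}
where the constant and the finite set of words $v$ do not depend on $z$.

(a) By \eqref{eq:KR}, $\|KR(z)\| \le C/|\re z|$. On the circle $|z| = r$ we have $z^2 + r^2 = 2z\re z$. Hence
\[
\|K(T^2+r^2)\| = \frac{1}{2\pi}\Bigl\| \oint_{|z|=r} (z^2+r^2)KR(z)\,dz \Bigr\| \le 2Cr^2.
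\]
Letting $r \to 0$ gives $KT^2 = 0$.

(b) By \eqref{eq:KR}, the singularities of $KR(z)$ in the right half-plane are removable. By \eqref{eq:R0},
\[
\int_{\RR} \|KR(x+iy)h\|^2\,dy \le \frac{C}{x}\|h\|^2 \qquad (x > 0).
\]
For $\re z > \|T\|$, the function $-KR(z)h$ is the Laplace transform of $Ke^{tT}h$. The Paley--Wiener theorem therefore gives the first of the estimates
\begin{equation} \label{eq:means}
\begin{split}
& 2x\int_0^\infty e^{-2xt}\|Ke^{tT}h\|^2\,dt \le C\|h\|^2, \\
& 2x\int_0^\infty e^{-2xt}\|K^*e^{-tT^*}g\|^2\,dt \le C\|g\|^2,
\end{split}
\end{equation}
for all $x > 0$. The second follows in the same way from the operators $-T^*$, $Y^*$, $X^*$, since so far we have used only that $T$ is of class $\cR_n$.

Define uniformly bounded positive operators $G_x$ by
\[
\langle G_xh,g \rangle = 2x\int_0^\infty e^{-2xt}\langle Ke^{tT}h, Ke^{tT}g \rangle\,dt,
\]
and let $G$ be a weak operator cluster point of $G_x$ as $x \to 0$. It has three properties.
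\begin{itemize}
\item $GT + T^*G = 0$. Indeed, integration by parts gives $G_xT + T^*G_x = 2x(G_x - K^*K)$.
\item $B^*GB \le \|B\|^2G$ for $B = T,X,Y$, since each of these commutes with $Ke^{tT}$.
\item $\|K^2h\|^2 \le C\langle Gh,h \rangle$. Indeed, $\langle K^2h,g \rangle = \langle Ke^{tT}h, K^*e^{-tT^*}g \rangle$ for all $t$. Average this against $2xe^{-2xt}\,dt$, and use the Cauchy--Schwarz inequality and \eqref{eq:means}.
\end{itemize}
Let $\tilde\cH$ be the Hausdorff completion of $\cH$ for the form $\langle Gh,g \rangle$. The operators $T,X,Y$ give bounded operators $\tilde T,\tilde X,\tilde Y$ on $\tilde\cH$, and $\tilde T$ is skewselfadjoint. The natural map $\cH \to \tilde\cH$ is continuous with dense range, so $\tilde T$ has a cyclic subspace of dimension at most $n$. By spectral multiplicity theory, the commutant of $\tilde T$ is isomorphic to an algebra $\bigoplus_{l \le n} M_l(L^\infty(\mu_l))$. Hence $f(\tilde X,\tilde Y) = 0$. By \eqref{eq:wronskian} this means that $\langle GKh,Kh \rangle = 0$ for all $h$, and the third property gives $K^3 = 0$.
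\end{proof}

\subsection{The Non-central Case}

Let $\cB$ be a commutative unital Banach algebra. For $b_1,\dots,b_l \in \cB$ put
\[
\kappa(b_1,\dots,b_l) = \inf\Bigl\{ \sum_j \|a_j\| \colon a_j \in \cB,\ \sum_j a_jb_j = 1 \Bigr\},
\]
with $\inf \emptyset = \infty$. For a single invertible element, $\kappa(b) = \|b^{-1}\|$. The following lemma is a quantitative form of the projection property of the joint spectrum, of the kind used by Waelbroeck \cite{Wa}.

\begin{lem} \label{lem:elimination}
Let $b = (b_1,\dots,b_l) \in \cB^l$, $c \in \cB$ and $\Lambda \ge 1$. If $\kappa(b,c-\zeta) < \Lambda$ for all $\zeta \in \CC$, then $\kappa(b) \le C\Lambda^3$, where $C$ depends only on $\|c\|$.
\end{lem}
\begin{proof}
Divide the square $D = \{ |\re \zeta|, |\im \zeta| \le \|c\|+1 \}$ into congruent squares $D_\alpha$ of side at most $1/(2\Lambda)$ and of total perimeter at most $C\Lambda$. At the centre $\zeta_\alpha$ of $D_\alpha$ choose an identity $a(c-\zeta_\alpha) + \sum a_jb_j = 1$ with $\|a\| + \sum\|a_j\| < \Lambda$. Then
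\[
a(c-\zeta) + \sum_j a_jb_j = 1 - a(\zeta-\zeta_\alpha).
\]
For $\zeta \in D_\alpha$ the right side has an inverse of norm at most $2$. Multiplying by it, we obtain holomorphic $\cB$-valued functions $a^\alpha, a_j^\alpha$ near $D_\alpha$ such that on $D_\alpha$
\begin{equation} \label{eq:local}
a^\alpha(\zeta)(c-\zeta) + \sum_j a_j^\alpha(\zeta)b_j = 1, \qquad \|a^\alpha(\zeta)\| + \sum_j \|a_j^\alpha(\zeta)\| \le 2\Lambda.
\end{equation}
On $\partial D$ the same relations hold for $a^\infty(\zeta) = (c-\zeta)^{-1}$ and $a_j^\infty = 0$. By Cauchy's theorem,
\[
2\pi i = \sum_\alpha \oint_{\partial D_\alpha} a^\alpha\,d\zeta - \oint_{\partial D} a^\infty\,d\zeta.
\]
The right side is a sum, over the edges of the subdivision, of integrals of $a^\alpha - a^\beta$, where $\alpha$ and $\beta$ label the two sides of the edge. On such an edge \eqref{eq:local} gives
\[
a^\alpha - a^\beta = \sum_j \bigl(a^\alpha a_j^\beta - a^\beta a_j^\alpha\bigr)b_j,
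\]
and the norms of these coefficients add up to at most $8\Lambda^2$. Integrating and summing over the edges yields an identity $\sum a_j'b_j = 1$ with $\sum \|a_j'\| \le C\Lambda^3$.
\end{proof}

\begin{prop} \label{prop:noncentral}
Let $X \in \cL(\cH)$ and $T_j = \ad_X^j T$. Suppose that the $T_j$ commute with one another and that $T_{k+1} = 0$ for some $k \ge 1$. Then $W = T_k$ satisfies $W^N = 0$ with $N = 3^k(3n+1)$.
\end{prop}
\begin{proof}
The operator $W$ is quasinilpotent by (K). We shall show that its resolvent is bounded by $Cr^{-N}$ on a circle of radius comparable to $r$, for every $0 < r < 1$. The positive constants $C$ and $c$ below may depend on $X$, $T$, $n$, $k$, but on nothing else.

We compute $\kappa$ in the bicommutant $\cB$ of $\{T_0,\dots,T_k\}$. This is a commutative Banach algebra containing $R(z)$ for all $z \in \Omega$. For $s \in \CC$, the automorphism $\theta_s(B) = e^{sX}Be^{-sX}$ maps the span of the $T_j$ onto itself, so it preserves $\cB$. Moreover,
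\[
\|\theta_s\| \le e^{2|s|\,\|X\|}, \qquad \theta_s(W) = W, \qquad \theta_s(T) = \sum_{j=0}^k \frac{s^j}{j!}T_j.
\]

\emph{Step 1: choice of the circle.} Put $M = 1 + \max_j \|T_j\|$. There is a set $\Gamma \subset \Omega$ of at most $Cr^{-2}$ points such that $|\re z| \ge r/4$ for $z \in \Gamma$, and every point of the disc $|\zeta| \le M$ lies within distance $r$ of $\Gamma$. To obtain it, take the centres of those squares of the standard grid of mesh $r$ that meet the disc, and move each by less than $r/4$ to avoid $\spec T$.

The polynomials $p_z$, $z \in \Gamma$, of Corollary \ref{cor:CH} have at most $Cr^{-2}$ roots in all. So there is $r' \in [r,2r]$ such that the circle $|\omega| = r'$ is at distance at least $cr^3$ from all these roots. Fix $\omega$ on this circle. Then $|p_z(\omega)| \ge cr^{3n}$ for all $z \in \Gamma$.

Write $p_z(\lambda) - p_z(\omega) = (\lambda-\omega)q(\lambda)$. Then $\|q(W)\| \le C$ and
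\[
p_z(\omega) = \bigl(p_z(W)R(z)\bigr)(T-z) - q(W)(W-\omega).
\]
Since $\|p_z(W)R(z)\| \le C/r$, we get
\begin{equation} \label{eq:grid}
\kappa(W-\omega,\,T-z) \le Cr^{-3n-1} \qquad (z \in \Gamma).
\end{equation}

\emph{Step 2: conjugation.} We claim that for all $\zeta_0,\dots,\zeta_{k-1} \in \CC$
\begin{equation} \label{eq:all}
\kappa(W-\omega,\,T_0-\zeta_0,\dots,T_{k-1}-\zeta_{k-1}) \le Cr^{-3n-1}.
\end{equation}
If $|\zeta_0| > M$, this holds because $\|(T_0-\zeta_0)^{-1}\| \le 1$. Otherwise choose $z \in \Gamma$ with $|z-\zeta_0| \le r$, and consider the equation in $s$
\[
\sum_{j<k} \frac{s^j}{j!}\zeta_j + \frac{s^k}{k!}\omega = z.
\]
The product of its $k$ roots has modulus $k!\,|z-\zeta_0|/|\omega| \le k!$. Hence it has a root $s$ with $|s| \le k$. For this root,
\[
\theta_s(T-z) = \sum_{j<k} \frac{s^j}{j!}(T_j-\zeta_j) + \frac{s^k}{k!}(W-\omega).
\]
Applying $\theta_s$ to a B\'ezout identity furnished by \eqref{eq:grid} proves \eqref{eq:all}.

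\emph{Step 3: elimination.} Apply Lemma \ref{lem:elimination} to \eqref{eq:all} $k$ times, eliminating $T_{k-1},\dots,T_0$ in turn. The result is $\|(W-\omega)^{-1}\| \le Cr^{-N}$ for $|\omega| = r'$. Since $\spec W = \{0\}$,
\[
\|W^N\| = \frac{1}{2\pi}\Bigl\| \oint_{|\omega|=r'} \omega^N(W-\omega)^{-1}\,d\omega \Bigr\| \le Cr.
\]
Letting $r \to 0$ completes the proof.
\end{proof}

\section{Finiteness Theorems} \label{sec:finite}

\subsection{Nilpotent Lie Algebras}

\begin{thm} \label{thm:nilpotent}
Let $\fn \subset \cL(\cH)$ be a nilpotent complex Lie algebra of dimension at most $d$, and let $T \in \fn$.
\begin{enumerate}
\item[(a)] If $T$ is of class $\cR_n$ and $T \in [\fn,\fn]$, then $T^N = 0$ with $N = (3^dn^2)^d$.
\item[(b)] If $T$ is of class $\cM_n$, then every element of $[\fn,\fn]$ is nilpotent.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on $d$, and put $M = 3^dn^2$. Both statements are trivial for abelian $\fn$, so assume that $\fn$ is not abelian. By Lemma \ref{lem:classes}(c), the hypotheses pass to the factors of any chain for $\fn$. The induction hypothesis therefore applies to every factor on which some non-zero element of $\fn$ induces zero.

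\emph{Case 1: $T$ is not central.} Among the subalgebras that contain $T$ and do not commute with $T$, choose one, $\fm$, of least dimension. The ideal $\fj = \CC T + [\fm,\fm]$ of $\fm$ is proper, because a nilpotent Lie algebra is generated by any complement of its derived algebra. By minimality, $T$ lies in the centre of $\fj$, which is an abelian ideal of $\fm$.

Take $X \in \fm$ with $[X,T] \neq 0$. The operators $T_j = \ad_X^jT$ lie in this abelian ideal, so they commute. Let $T_k$ be the last non-zero one. The operators $X,T_0,\dots,T_k$ are linearly independent, so $1 \le k \le d-2$ and $3^k(3n+1) \le M$. By Proposition \ref{prop:noncentral}, $T_k^M = 0$. By Lemma \ref{lem:centre}, there is a central $E \neq 0$ in $\fn$ with $E^M = 0$.

The spaces $\ker E^j$ form a chain for $\fn$ with at most $M$ factors, and $E$ induces zero on each. Both statements follow by induction, the exponent in (a) being at most $M \cdot M^{d-1}$.

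\emph{Case 2: $T$ is central.} The last non-zero term of the lower central series contains a commutator $W = [X,Y] \neq 0$, and $W$ is central. Proposition \ref{prop:central} applies to $X$, $Y$ and $T$.

In (b) it gives $W^{3\nu} = 0$, and we conclude with the chain $\ker W^j$ as before. In (a), $T$ is quasinilpotent by (N), so $W^\nu T^2 = 0$. Consider the chain
\[
0 \subset \ker W \subset \dots \subset \ker W^\nu \subset \cH.
\]
The operator $W$ induces zero on the first $\nu$ factors, and $T^2$ induces zero on the last. Hence $T$ is nilpotent of order at most $\nu M^{d-1} + 2 \le M^d$.
\end{proof}

\subsection{Arbitrary Lie Algebras}

\begin{thm} \label{thm:algebraic}
Let $\fl \subset \cL(\cH)$ be a finite dimensional complex Lie algebra, and let $T \in \fl$.
\begin{enumerate}
\item[(a)] If $T$ is of class $\cR_n$ and $T \in [\fl,\fl]$, then $T$ is algebraic.
\item[(b)] If $T$ is of class $\cM_n$, then $[\fl,\fl]$ generates a finite dimensional associative algebra.
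\end{enumerate}
\end{thm}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, in (b) it suffices to show that every element of $[\fl,\fl]$ is algebraic. Being algebraic can be checked on the factors of a chain. By Proposition \ref{prop:reduction} and Lemma \ref{lem:classes}(c), we may thus assume that $\fl = \fs \oplus \fn$, with commuting ideals $\fs$ semisimple and $\fn$ nilpotent.

Write $T = T' + T''$ with $T' \in \fs$ and $T'' \in \fn$. By (S), $(T'-\lambda_1) \cdots (T'-\lambda_l) = 0$ for some $\lambda_j \in \CC$. The kernels of the partial products form a chain for $T'$ and $\fn$. On a factor $\cK$ of this chain, $T$ induces an operator $T_\cK = \lambda I + T''_\cK$. Here $T''_\cK$ belongs to the nilpotent Lie algebra $\fn_\cK$ induced by $\fn$.

(a) In this case $T''_\cK \in [\fn_\cK,\fn_\cK]$, so $T''_\cK$ is quasinilpotent by (N). If $\dim \cK < \infty$, then $T_\cK$ is algebraic. Otherwise the image of $T_\cK$ in the Calkin algebra is skewselfadjoint and has spectrum $\{\lambda\}$. Then $\lambda \in i\RR$, so $T''_\cK$ is of class $\cR_n$, and it is nilpotent by Theorem \ref{thm:nilpotent}(a). Thus $T$ is algebraic on every factor.

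(b) The nilpotent Lie algebra $\fn_\cK + \CC I$ contains the operator $T_\cK$ of class $\cM_n$. By Theorem \ref{thm:nilpotent}(b), the elements of $[\fn_\cK,\fn_\cK]$ are nilpotent. This holds on every factor, so the elements of $[\fn,\fn]$ are nilpotent. An element of $[\fl,\fl] = \fs \oplus [\fn,\fn]$ is then a sum of two commuting algebraic operators, and so it is algebraic.
\end{proof}

We can now prove the main result. To apply the preceding theorems to a representation $\rho$ of $\fg$, we take for $\fl$ the complex span of $\rho(\fg)$.

\begin{thm} \label{thm:main}
For $Z \in \fg$ the following are equivalent.
\begin{enumerate}
\item[(i)] $Z \in [\fg,\fg]$.
\item[(ii)] If $\rho \colon \fg \to \cL(\cH)$ is a representation such that $\rho(Z)$ is completely non-skewselfadjoint and $\rho(Z) + \rho(Z)^*$ has finite rank, then $\dim \cH < \infty$.
\item[(iii)] Every minimal $\fg$-vessel with $\dim \cE < \infty$ and $\sigma(Z)$ invertible has $\dim \cH < \infty$.
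\end{enumerate}
Suppose that these conditions hold and that $\fg$ is nilpotent of dimension $d$. Then $\dim \cH \le n(3^dn^2)^d$, where $n$ is the rank in {\rm (ii)} and $n = \dim \cE$ in {\rm (iii)}.
\end{thm}
\begin{proof}
Assume (i). In both (ii) and (iii) the operator $\rho(Z)$ has a real part of finite rank, so it is algebraic by Theorem \ref{thm:algebraic}(a). Now (ii) follows from Lemma \ref{lem:classes}(a) and (b).

For (iii) we use the equality $\cH = \bigvee_k \rho(Z)^k\Phi^*\cE$ from \cite[Prop.\ 1.4.6]{SV}, whose proof we recall. The adjoint of \eqref{eq:input} and the invertibility of $\sigma(Z)$ show that $\rho(Y)\Phi^*\cE \subset \Phi^*\cE + \rho(Z)\Phi^*\cE$ for all $Y \in \fg$. The relation $\rho(Y)\rho(Z) = \rho(Z)\rho(Y) + \rho([Y,Z])$ and induction on $k$ then show that $\bigvee_k \rho(Z)^k\Phi^*\cE$ is $\rho$-invariant. By minimality it equals $\cH$. Since $\rho(Z)$ is algebraic, $\dim \cH < \infty$.

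For nilpotent $\fg$, the same arguments with Theorem \ref{thm:nilpotent}(a) give the stated bound.

Conversely, let $Z \notin [\fg,\fg]$. Choose a linear functional $\chi \colon \fg \to \RR$ that vanishes on $[\fg,\fg]$ and has $\chi(Z) = 1$. On $\cH = L^2(0,1)$ put $\rho(X) = \chi(X)V$, where $V$ is the Volterra operator. This representation violates (ii). Take also $\cE = \CC$, $\Phi f = \int_0^1 f$, $\sigma = \chi$ and $\gamma = \gamma_* = 0$. Then \eqref{eq:coll} holds because $V + V^* = \Phi^*\Phi$, and in the other conditions of Definition \ref{dfn:vessel} both sides vanish. The vessel is minimal, since $V^k1 = x^k/k!$. It violates (iii).
\end{proof}

The theorem of Shamovich and Vinnikov is the implication (i)$\Rightarrow$(iii) for the $ax+b$ algebra. For an arbitrary element $Z$, Lemma \ref{lem:classes}(a) and Theorem \ref{thm:algebraic}(b) give the following.

\begin{cor} \label{cor:anyZ}
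Let $\rho$ be a representation of $\fg$. If for some $Z \in \fg$ the operator $\rho(Z)$ is completely non-skewselfadjoint and has a real part of finite rank, then $\rho([\fg,\fg])$ generates a finite dimensional associative algebra.
\end{cor}

\subsection{Vessels with Degenerate $\sigma$}

Call a real Lie algebra \emph{compact} if it has an invariant inner product. Let $\fg_0$ be the intersection of all ideals of $\fg$ with compact quotient. Then $\fg/\fg_0$ is compact and $\fg_0 \subset [\fg,\fg]$. If $\fg$ is solvable, then $\fg_0 = [\fg,\fg]$, since a compact solvable Lie algebra is abelian.

The next theorem applies to every $\fg$-vessel with $\dim \cE < \infty$.

\begin{thm} \label{thm:degenerate}
Let $\rho$ be a representation of $\fg$ such that $\rho(X) + \rho(X)^*$ has finite rank for all $X \in \fg$. Then $\cF = \sum_{Z \in \fg_0} \rho(Z)\cH$ is a finite dimensional invariant subspace, and the representation induced on $\cF^\perp$ factors through $\fg/\fg_0$. In particular, if $\fg$ is solvable, then all the commutators $[\rho(X),\rho(Y)]$ have finite rank, and the operators induced on $\cF^\perp$ commute.
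\end{thm}
\begin{proof}
We may assume that $\dim \cH = \infty$. The image $\bar\fg$ of $\rho(\fg)$ in the Calkin algebra consists of skewselfadjoint elements. Hence the maps $e^{\ad_X}$, $X \in \bar\fg$, preserve the norm of $\bar\fg$. They generate a relatively compact group, which preserves some inner product. Thus $\bar\fg$ is compact, and $T = \rho(Z)$ is a compact operator for every $Z \in \fg_0$.

By Theorem \ref{thm:algebraic}(a), $T$ is algebraic. By Lemma \ref{lem:classes}, it is the orthogonal sum of an operator on a finite dimensional space and a skewselfadjoint operator. The latter is compact with finite spectrum, so $T$ has finite rank. Letting $Z$ run over a basis of $\fg_0$, we get $\dim \cF < \infty$. Finally, $\cF$ is invariant because $\fg_0$ is an ideal, and $\fg_0$ induces zero on $\cF^\perp$.
\end{proof}

\begin{rem}
Here $\fg_0$ cannot in general be replaced by $[\fg,\fg]$. Let $\fg = \mathfrak{su}(2) \oplus \RR$ act on $\CC^2 \otimes L^2(0,1)$ by $\rho(X,t) = X \otimes I + tI \otimes V$. All real parts have rank at most two, but the non-zero elements of $\mathfrak{su}(2)$ act with infinite rank. Since $I \otimes V$ is completely non-skewselfadjoint, this also shows that the algebra in Corollary \ref{cor:anyZ} need not consist of finite rank operators.
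\end{rem}

\section{Examples: The $ax+b$ and Heisenberg Algebras} \label{sec:examples}

\subsection{Sharp Bounds}

\begin{lem} \label{lem:kernel}
Let $T$ be nilpotent, with $\rank(T+T^*) = n$. Then $T$ is completely non-skewselfadjoint if and only if $\ker T \cap \ker(T+T^*) = 0$. In that case $\dim \ker T \le n/2$.
\end{lem}
\begin{proof}
A nilpotent skewselfadjoint operator is zero. So the largest reducing subspace on which $T$ is skewselfadjoint is $\ker T \cap \ker T^* = \ker T \cap \ker(T+T^*)$. If this is zero, then $\ker T$ embeds in the $n$-dimensional space $\cH/\ker(T+T^*)$. The form $\langle (T+T^*)h,g \rangle$ is non-degenerate on this space and vanishes identically on $\ker T$. Hence $\dim \ker T \le n/2$.
\end{proof}

\begin{thm} \label{thm:axb}
Let $[A_1,A_2] = A_2$, where $A_2$ is completely non-skewselfadjoint and $\rank(A_2 + A_2^*) = n$. Put $w = \max\{ \re(\lambda-\mu) \colon \lambda,\mu \in \spec A_1 \}$. Then
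\[
\dim \cH \le \lfloor n/2 \rfloor\,(\lfloor w \rfloor + 1).
\]
For every even $n$ and every integer $w \ge 1$, equality is attained by a pair satisfying \eqref{eq:range}.
\end{thm}
\begin{proof}
We know that $\dim \cH < \infty$. The operator $A_2^j$ maps the generalized eigenspace of $A_1$ for $\mu$ into that for $\mu+j$, so $A_2^j = 0$ for $j > w$. By Lemma \ref{lem:kernel}, $A_2$ has at most $\lfloor n/2 \rfloor$ Jordan blocks. This proves the bound.

For equality, let $n = 2m$, and let $\cH \subset L^2((0,1),\CC^m)$ consist of the polynomials of degree at most $w$. Put $A_1 = -x\frac{d}{dx} - \frac12$ and $A_2 = \frac{d}{dx}$. Then $[A_1,A_2] = A_2$ and $\spec A_1 = \{ -j-\frac12 \colon 0 \le j \le w \}$. Integration by parts gives
\begin{align*}
\langle (A_1+A_1^*)f,g \rangle &= -\langle f(1),g(1) \rangle, \\
\langle (A_2+A_2^*)f,g \rangle &= \langle f(1),g(1) \rangle - \langle f(0),g(0) \rangle.
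\end{align*}
Thus $A_2 + A_2^*$ has rank $2m$, and its kernel is $\{ f \colon f(0) = f(1) = 0 \}$. This kernel is contained in $\ker(A_1+A_1^*)$, which gives \eqref{eq:range}. It contains no non-zero constant, so $A_2$ is completely non-skewselfadjoint by Lemma \ref{lem:kernel}. Finally, $\dim \cH = m(w+1)$.
\end{proof}

In particular, for the $ax+b$ algebra there is no bound in terms of $n$ alone. For the Heisenberg algebra there is one, by Theorem \ref{thm:main}, and we now determine it. The restriction on Jordan blocks used in the proof goes back to McCoy \cite{Mc}.

\begin{thm} \label{thm:heis}
Let $T = [X,Y]$ commute with $X$ and $Y$. Suppose that $T$ is completely non-skewselfadjoint and $\rank(T+T^*) = n$, and put $m = \lfloor n/2 \rfloor$. Then
\[
\dim \cH \le \frac{m(m+1)}{2}.
\]
Equality is attained for every even $n \ge 6$.
\end{thm}
\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:nilpotent}, $\dim \cH < \infty$ and $T$ is nilpotent. The numbers $d_j = \dim T^j\cH/T^{j+1}\cH$ are non-increasing, and $d_0 \le m$ by Lemma \ref{lem:kernel}. Suppose that $d_j = d_{j+1} > 0$. Then $T^j\cH/T^{j+2}\cH$ is a free module of rank $d_j$ over $\CC[t]/(t^2)$, with $t$ acting as $T$. The operators $X$ and $Y$ act on it as module endomorphisms with commutator $tI$. Taking traces gives $d_jt = 0$, which is false. Hence $d_j \le \max(m-j,0)$, and summing over $j$ gives the bound.

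For equality, let $m \ge 3$, and let $\cH$ be the space of polynomials $f = \sum_{j<m} x^jf_j(y)$ of total degree less than $m$. It has dimension $m(m+1)/2$, and the coefficient $f_{m-1}$ is a constant. Put $X = \partial_x$, $Y = x\partial_y$ and $T = \partial_y$. Define the inner product by
\[
\langle f,g \rangle = \sum_{j<m} \int_0^1 f_j\overline{g_j}\,dy + \ell(f)\overline{\ell(g)}, \qquad \ell(f) = f_{m-1} + f_0'(0).
\]
Then
\begin{multline*}
\langle (T+T^*)f,g \rangle = \sum_{j \le m-2} \Bigl( f_j(1)\overline{g_j(1)} - f_j(0)\overline{g_j(0)} \Bigr) \\
+ f_0''(0)\overline{\ell(g)} + \ell(f)\overline{g_0''(0)}.
\end{multline*}
Since $m \ge 3$, the $2m$ functionals $f_j(0)$, $f_j(1)$ (for $j \le m-2$), $f_0''(0)$ and $\ell(f)$ are linearly independent. So $T+T^*$ has rank $2m$, and its kernel is their common kernel. If $f$ lies in this kernel and $Tf = 0$, then all the $f_j$ are constant, and they must vanish. By Lemma \ref{lem:kernel}, $T$ is completely non-skewselfadjoint.
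\end{proof}

\subsection{Necessity of the Hypotheses}

In both examples below we use the fact that a quasinilpotent operator $T$ with $\ker T \cap \ker T^* = 0$ is completely non-skewselfadjoint.

\begin{ex}
In Theorem \ref{thm:main}, finite rank cannot be replaced by any rate of decay of the singular values. For $m \ge 3$, let $X_m,Y_m,T_m$ be the operators constructed in the proof of Theorem \ref{thm:heis}. Put
\[
X = \bigoplus_m \varepsilon_mX_m, \qquad Y = \bigoplus_m \varepsilon_mY_m, \qquad T = \bigoplus_m \varepsilon_m^2T_m.
\]
By taking the numbers $\varepsilon_m > 0$ small enough, we can make all three operators compact, with singular values below any prescribed positive sequence. They represent the Heisenberg algebra on an infinite dimensional space. The operator $T = [X,Y]$ is quasinilpotent and completely non-skewselfadjoint, and it is not algebraic.
\end{ex}

\begin{ex}
The assumption $\dim \fg < \infty$ cannot be dropped, even for metabelian Lie algebras. Let $M$ be the operator of multiplication by $x$ on $L^2(0,1)$. Then $[M,V^k] = kV^{k+1}$, so $iM$ and $V$ generate an infinite dimensional metabelian real Lie algebra. Its derived algebra contains $T = [iM,V] = iV^2$, which is injective and quasinilpotent, hence completely non-skewselfadjoint. The operator $T+T^*$ has integral kernel $i(x-y)$ and so has rank two. Note that $T$ commutes with $V$. Thus the hypothesis of the Kleinecke--Shirokov theorem and a real part of finite rank do not by themselves force a commutator to be nilpotent.
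\end{ex}

\end{document}
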